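# AF-embeddability of topological quiver algebras and of quasi-free crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the C\*-algebra of a second countable topological graph, or more generally of a topological quiver, embeds into an AF-algebra if and only if it is finite. We also characterize this property in terms of the graph. As an application, we replace Katsura's sufficient condition for AF-embeddability of $\mathcal O_n\rtimes G$ by a necessary and sufficient one.

## 1. Introduction

A C\*-algebra is *finite* if every isometry in its unitization is unitary. The following implications are standard:
$$\text{AF-embeddable}\Rightarrow\text{quasidiagonal}\Rightarrow\text{stably finite}\Rightarrow\text{finite}.\tag{1}$$
The converses of the first two, for separable nuclear algebras, are the problems of Blackadar and Kirchberg [BK]. See [S5] for a recent survey.

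### Previous results

Let $G$ be a locally compact abelian group with dual $\Gamma$, acting on $\mathcal O_n$ by $S_i\mapsto\langle g,\omega_i\rangle S_i$, where $\omega_i\in\Gamma$. Katsura [K1, Theorem 3.8] proved that $\mathcal O_n\rtimes G$ is AF-embeddable if no $-\omega_i$ lies in the closed semigroup generated by $\omega_1,\dots,\omega_n$. Fang [F] gave sufficient conditions for crossed products of certain graph algebras.

These crossed products are topological graph algebras in the sense of [K3]. The four properties in (1) are known to be equivalent for the following topological graphs:

- homeomorphisms of compact metric spaces (Pimsner [P]);
- discrete graphs (Schafhauser [S1]);
- compact topological graphs without sinks (Schafhauser [S2]).

The first three properties are also equivalent for Cuntz–Pimsner algebras over AF-algebras (Schafhauser [S3], extending N. Brown [Br]). This covers totally disconnected vertex spaces; see also Jeong–Park [JP] and Lima [L]. Schafhauser suggested in [S2, Introduction] that every finite topological graph algebra should be stably finite. In [S3, Remark 7.3] he asked for a condition characterizing AF-embeddability for totally disconnected topological quivers.

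There are also two general embedding theorems for separable exact algebras. Gabe [G, Corollary B] assumes that the primitive ideal space has no nonempty compact open subset. Schafhauser [S4] assumes the UCT and a faithful amenable trace. Neither applies, for example, to a unital algebra without a faithful trace.

### New results

A *topological quiver* $E$ [MT] consists of:

- second countable locally compact Hausdorff spaces $E^0,E^1$;
- continuous maps $d,r:E^1\to E^0$, with $d$ open;
- Radon measures $\lambda_x$ with support $d^{-1}(x)$, such that $x\mapsto\int\xi\,d\lambda_x$ is continuous for every $\xi\in C_c(E^1)$.

Our $d,r$ are called $r,s$ in [MT]. Topological graphs are the case where $d$ is a local homeomorphism and the $\lambda_x$ are counting measures. The algebra $C^*(E)$ and the open set $E^0_{\rm rg}$ of regular vertices are recalled in §2.

**Theorem A.** *For every topological quiver $E$, the following are equivalent.*

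1. *$C^*(E)$ is AF-embeddable.*
2. *$C^*(E)$ is quasidiagonal.*
3. *$C^*(E)$ is stably finite.*
4. *$C^*(E)$ is finite.*
5. *The map $d$ sends $r^{-1}(U)$ bijectively onto $U$ for every open $U\subset E^0$ of either of the following types:*
   - *(a) $\overline U$ is compact and contained in $d(r^{-1}(U))$;*
   - *(b) $U\subset E^0_{\rm rg}$, the map $d$ is injective on $r^{-1}(U)$, and $d(r^{-1}(U))$ lies in a compact subset of $U$.*

There is no hypothesis on compactness, dimension, sinks, sources or row-finiteness. Theorem A therefore solves the Blackadar–Kirchberg problems for all topological quiver algebras, and it settles both of Schafhauser's questions. We prove (5)⇒(1) more generally, for every separable nondegenerate correspondence over a separable commutative C\*-algebra (Theorem 2.2).

Both types of set in (5) are needed. Take $E^0=E^1=\mathbb R$ and $d=\mathrm{id}$. If $r(x)=x/2$, then (5) fails only for type (a). If $r(x)=2x$, it fails only for type (b).

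Call a finite nonempty set $F\subset\Gamma$ **balanced** if every continuous homomorphism $\Gamma\to\mathbb R$ that is nonnegative on $F$ vanishes both on $F$ and on a neighbourhood of $0$.

**Theorem B.** *Let $G$ be a second countable locally compact abelian group. Let $u$ be a continuous unitary representation of $G$ on a separable Hilbert space of dimension $n\in\{2,3,\dots,\infty\}$, and let $G$ act on $\mathcal O_n$ by $S_\zeta\mapsto S_{u_g\zeta}$. Let $\Omega\subset\Gamma$ be any dense subset of the spectrum of $u$.*

*Then each property in (1) holds for $\mathcal O_n\rtimes G$ if and only if $\Omega$ has no balanced subset. For $n<\infty$, second countability of $G$ is unnecessary.*

In the last sentence, as in [K1], AF-algebras may be nonseparable directed limits of finite-dimensional algebras. Elsewhere they are separable.

For Katsura's actions one takes $\Omega=\{\omega_i\}$. When $G=\mathbb R^k$ and $n<\infty$, his hypothesis says that $0\notin\operatorname{conv}\Omega$, whereas the exact condition is
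$$0\notin\operatorname{int}\operatorname{conv}\Omega .$$
In particular, the algebras left undecided in [K1, Remark 3.10] are AF-embeddable. For $G=\mathbb R^k$ these embeddings could also be obtained from Gabe's theorem by analysing the primitive ideal space. The principal new result is Theorem A.

**Corollary C.** *Let $E$ be a countable directed graph with weights $\omega:E^1\to\mathbb R$, and let $\mathbb R$ act on $C^*(E)$ by $s_e\mapsto \exp(it\omega(e))s_e$. Then $C^*(E)\rtimes\mathbb R$ is AF-embeddable if and only if no vertex is the base of both a closed path of positive total weight and a closed path of negative total weight.*

### Method

We construct approximate representations on finite sets made of cycles and trees. These generalize Pimsner's periodic pseudo-orbits [P]. Weighted shifts on trees were used in a related way in [S2]. In the limit, the diagonal matrices supply an AF coefficient algebra, so that the Brown–Schafhauser theorem applies. The converse direction uses scaling elements, as in [BC], [P] and [K1].

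## 2. Preliminaries

Let $H$ be a C\*-correspondence over $A$ with left action $\phi$. Inner products are linear in the second variable, and $\Theta_{\xi,\eta}=\xi\langle\eta,\cdot\rangle$. A *representation* of $H$ is a pair $(\pi,t)$, with $\pi$ a \*-homomorphism and $t$ linear, such that
$$t(\xi)^*t(\eta)=\pi(\langle\xi,\eta\rangle),\qquad \pi(f)t(\xi)=t(\phi(f)\xi).$$
It induces a homomorphism $\psi_t$ on $\mathcal K(H)$ with $\psi_t(\Theta_{\xi,\eta})=t(\xi)t(\eta)^*$. It is *covariant* if $\psi_t\circ\phi=\pi$ on
$$J_H=\phi^{-1}(\mathcal K(H))\cap(\ker\phi)^\perp .$$
The Cuntz–Pimsner algebra $\mathcal O_H$ is generated by the universal covariant representation, in which $\pi$ and $t$ are injective [K2].

We use the following published results.

**(GU)** [K2, Theorem 6.4]. Let $(\pi,t)$ be covariant, with $\pi$ injective. Suppose there is a circle action that fixes $\pi(A)$ and multiplies $t(H)$ by the scalars $\zeta\in\mathbb T$. Then the induced map on $\mathcal O_H$ is injective.

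**(BS)** [S3, Theorem C], based on [Br]. If $A$ is AF, $H$ is separable and $\mathcal O_H$ is stably finite, then $\mathcal O_H$ is AF-embeddable.

**(HN)** [HN]. If an amenable locally compact group $G$ acts on a correspondence $H$, then $\mathcal O_H\rtimes G\cong\mathcal O_{H\rtimes G}$.

We also use the standard fact that, among separable C\*-algebras, being AF passes to ideals, quotients, extensions, inductive limits and Morita equivalent algebras.

### Commutative coefficients

Let $X$ be a second countable locally compact Hausdorff space. Let $H$ be a separable correspondence over $C_0(X)$ with nondegenerate left action, and write $J_H=C_0(X_{\rm rg})$.

For $x\in X$, let $H_x$ be the Hilbert space fibre of $H$ at $x$. A vector $\xi\in H$ has an image $\xi(x)\in H_x$, and an adjointable operator $R$ induces an operator $R_x$. Let $P_x$ be the spectral measure of the representation $f\mapsto\phi(f)_x$, so that $P_x(X)=1$. For open $U\subset X$ put
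$$n_U(x)=\operatorname{rank}P_x(U)\in\{0,1,\dots,\infty\}.$$

**(F1)** *The set $\{n_U\ne0\}$ is open, and it is nonempty if $U$ meets $X_{\rm rg}$.*

Indeed, it is the set of $x$ at which some $\phi(f)\xi$ with $f\in C_c(U)$ is nonzero, and $\phi$ is injective on $J_H$.

**(F2)** *For closed $C\subset X$ and $\xi\in H$, the function $x\mapsto\|P_x(C)\xi(x)\|$ is upper semicontinuous.*

Indeed, its square is the infimum of the continuous functions $\langle\xi,\xi-\phi(f)\xi\rangle$ over $f\in C_c(X\setminus C)$ with $0\le f\le1$.

**Definition 2.1.** An open set $U\subset X$ is:

- a **trap** if $\overline U$ is compact and $n_U\ge1$ on $\overline U$;
- a **repeller** if $U\subset X_{\rm rg}$ and $n_U\le1_L$ for some compact $L\subset U$;
- **tight** if $n_U=1_U$.

A tight trap is compact.

**Theorem 2.2.** *If all traps and all repellers are tight, then $\mathcal O_H$ is AF-embeddable.*

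### Quivers

For a quiver $E$ put $X=E^0$. Let $H$ be the completion of $C_c(E^1)$ for the operations
$$(\phi(f)\xi g)(e)=f(r(e))\,\xi(e)\,g(d(e)),\qquad\langle\xi,\eta\rangle(x)=\int\bar\xi\eta\,d\lambda_x .$$
By definition, $C^*(E)=\mathcal O_H$ and $E^0_{\rm rg}=X_{\rm rg}$. By [MT, §3], $E^0_{\rm rg}$ is the largest open set $W\subset\overline{r(E^1)}$ such that $r:r^{-1}(W)\to W$ is proper and $d$ is a local homeomorphism on $r^{-1}(W)$.

Here $H_x=L^2(\lambda_x)$, and $P_x(Q)$ is multiplication by the indicator of $r^{-1}(Q)$. Since $\lambda_x$ has support $d^{-1}(x)$, for open $U$ we have
$$n_U(x)=\#\big(d^{-1}(x)\cap r^{-1}(U)\big)\in\{0,1,\dots,\infty\}.$$
Thus condition (5) of Theorem A says exactly that all traps and repellers are tight. Theorem A follows from (1), Theorem 2.2 and Proposition 3.2 below.

## 3. Finiteness implies tightness

**Lemma 3.1.** *If $w$ is a contraction in a finite C\*-algebra and $(w^*w)w=w$, then $ww^*=w^*w$.*

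*Proof.* Put $b=(1-w^*w)^{1/2}$. Then $bw=0$, so $v=w+b$ is an isometry and hence a unitary. Since $bv=b^2$, we get $b^2=(bv)(bv)^*=b^4$. So $b$ is a projection, and $wb=0$. Therefore
$$1=vv^*=ww^*+1-w^*w.\qquad∎$$

**Proposition 3.2.** *If $C^*(E)$ is finite, then all traps and repellers are tight.*

*Proof.* Regard $C_0(E^0)$ as a subalgebra of $C^*(E)$.

*Traps.* Let $U$ be a nonempty trap. For each $x\in\overline U$, some nonnegative function in $C_c(r^{-1}(U))$ is nonzero in $H_x$. By compactness, a finite sum $\xi_0$ of such functions satisfies $h:=\langle\xi_0,\xi_0\rangle\ge c>0$ on $\overline U$. Put
$$\xi=\xi_0\cdot\big(\max(h,c)^{-1/2}\circ d\big),\qquad w=t(\xi),\qquad a=w^*w=\langle\xi,\xi\rangle .$$
Then $0\le a\le1$ and $a=1$ on $\overline U$, so $aw=w$. Lemma 3.1 gives $ww^*=a$.

Choose $g\in C_c(U)$ equal to $1$ on $r(\operatorname{supp}\xi)$. Then $gw=w$, so $ga=a$, and hence $a=1_U$. For $\eta\in H$,
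$$t(\phi(1_U)\eta)=ww^*t(\eta)=t(\Theta_{\xi,\xi}\eta).$$
Thus $\phi(1_U)=\Theta_{\xi,\xi}$, which gives $n_U=1_U$.

*Repellers.* Let $U$ be a repeller, with $d(r^{-1}(U))\subset L\subset U$ and $L$ compact. Since $d$ is injective on the open set $r^{-1}(U)$, the function $m(e)=\lambda_{d(e)}(\{e\})$ is strictly positive there. It is also continuous there, because $h(e)m(e)=\int h\,d\lambda_{d(e)}$ for $h\in C_c(r^{-1}(U))$ and $e\in r^{-1}(U)$.

Fix $x\in U$, and choose $g\in C_c(U)$ with $0\le g\le1$ and $g=1$ on $L\cup\{x\}$. Since $r$ is proper over $U$, the function $\xi=((g\circ r)/m)^{1/2}$ belongs to $C_c(r^{-1}(U))$. It satisfies $\Theta_{\xi,\xi}=\phi(g)$ and $\xi g=\xi$.

Put $w=t(\xi)^*$. Covariance gives $w^*w=g$, and we have $gw=w$. By Lemma 3.1, $\langle\xi,\xi\rangle=g$. In particular $\xi$ is nonzero in $H_x$, so $n_U(x)\ge1$. As $x\in U$ was arbitrary and $n_U\le1_U$, the set $U$ is tight. ∎

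## 4. Finite models

In §§4–5, $H$ satisfies the hypotheses of Theorem 2.2. Fix a compatible metric $\rho$ on $X$.

In this section we also fix $\varepsilon>0$, a finite set $\Xi\subset H$ and a compact set $K\subset X_{\rm rg}$. Write $B(x)$ for the open $\varepsilon$-ball about $x$, and put $S^\varepsilon=\bigcup_{x\in S}B(x)$. By second countability, $S^\varepsilon$ has a countable Borel partition in which each piece lies in some $B(x)$ with $x\in S$.

A **family at $x$** is a finite, possibly empty, list of triples $(x_j,Q_j,e_j)$ such that:

- $x_j\in X$ and $Q_j$ is a Borel subset of $B(x_j)$;
- any two of the sets $Q_j$ are equal or disjoint;
- the vectors $e_j$ are orthonormal, and $e_j\in P_x(Q_j)H_x$.

We call the $x_j$ its *labels*. The family is **full** if $\operatorname{dist}(\xi(x),\operatorname{span}\{e_j\})<\varepsilon$ for all $\xi\in\Xi$.

A **diagram** is a finite set $Y$ of nodes, with labels $x_y\in X$ and a partially defined parent map $p:Y\to Y$. Each node $y$ that has a parent also carries data $Q_y,e_y$. We require that for every node $z$, the triples $(x_y,Q_y,e_y)$ with $p(y)=z$ form a family at $x_z$. The parent map may have cycles, and different nodes may have the same label.

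A **model** is a diagram in which all these families are full and every node labelled in $K$ has a parent. Finite disjoint unions of models are models.

**Proposition 4.1.** *Every $x_0\in X$ is a label in some model.*

We need a way to complete families.

**Lemma 4.2.** *Let $(x_j,Q_j,e_j)_j$ be a family at $x$, and let $S\subset X$. Suppose that for each $j$, either $x_j\in S$ or $P_x(Q_j)$ has rank one. Suppose also that*
$$\Big\|P_x\Big(X\setminus\big(S^\varepsilon\cup\textstyle\bigcup_jQ_j\big)\Big)\xi(x)\Big\|<\varepsilon\qquad(\xi\in\Xi).$$
*Then the family can be made full by adding triples with labels in $S$.*

*Proof.* Partition $S^\varepsilon\setminus\bigcup_jQ_j$ into countably many Borel pieces, each contained in an $\varepsilon$-ball centred in $S$. The displayed inequalities remain true when $S^\varepsilon$ is replaced by a suitable finite union of these pieces.

Let $Q$ be one of these finitely many pieces or one of the $Q_j$. Extend the vectors already assigned to $Q$ to a finite orthonormal set in $P_x(Q)H_x$ whose span contains $P_x(Q)\xi(x)$ for all $\xi\in\Xi$.

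For a new piece, label the new vectors by the centre of its ball. For $Q=Q_j$, label them by $x_j$. If $x_j\notin S$, then $P_x(Q_j)$ has rank one, so there are no new vectors. The resulting family is full. ∎

*Proof of Proposition 4.1.*

**Step 1: the points that admit finite trees.** Put $T_0=\emptyset$ and
$$T_{k+1}=\{x:\ \|P_x(X\setminus T_k^\varepsilon)\xi(x)\|<\varepsilon\text{ for all }\xi\in\Xi\}.$$
These sets increase, and they are open by (F2). The complement of $T_1$ is compact, because each function $\|\xi(\cdot)\|$ vanishes at infinity.

Put $T=\bigcup_kT_k$ and $N=X\setminus T$, so that $N$ is compact. Since $T_k^\varepsilon$ increases to $T^\varepsilon$ and $\Xi$ is finite,
$$x\in T\iff\|P_x(X\setminus T^\varepsilon)\xi(x)\|<\varepsilon\text{ for all }\xi\in\Xi.\tag{2}$$

**Step 2: the structure of $N$.** For $x\in N$, (2) gives $P_x(X\setminus T^\varepsilon)\ne0$. Since $X\setminus T^\varepsilon\subset\operatorname{int}N$, we have $n_{\operatorname{int}N}\ge1$ on $N$. So $\operatorname{int}N$ is a trap. Its tightness shows that $N$ is open and that $n_N=1_N$.

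For $x\in N$ it follows that $P_x(N)=P_x(X\setminus T^\varepsilon)$, and this projection has rank one. A spectral projection of rank one is concentrated at a point. So there is a point $\theta(x)\in N\setminus T^\varepsilon$ with
$$P_x(N)=P_x(X\setminus T^\varepsilon)=P_x(\{\theta(x)\}).\tag{3}$$
The map $\theta:N\to N$ is continuous by (F1), since $\theta^{-1}(W)=\{n_W\ne0\}$ for open $W\subset N$.

Fix $x\in N$. Let $W$ be the set of endpoints of sequences $x=z_0,z_1,\dots,z_m$ in $N$ with $m\ge1$ and $\rho(\theta(z_i),z_{i+1})<\varepsilon$ for all $i<m$. This set is open, and continuity of $\theta$ gives $\theta(\overline W)\subset W$. So $W$ is a trap. Since $\theta(x)\in W$, we have $n_W(x)=1$, and tightness gives $x\in W$.

There is therefore such a sequence with $z_m=z_0=x$. It defines a cyclic diagram in which the node labelled $z_i$ has one child, with label $z_{i+1}$ and set $\{\theta(z_i)\}$. We call this an *$N$-cycle through $x$*.

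**Step 3: skeletons.** Call a diagram a *skeleton* if:

- every node labelled in $K$ has a parent;
- all children of a node labelled in $T$ are labelled in $T$;
- a node with label $x\in N$ has exactly one child labelled in $N$, and the set of that child is $\{\theta(x)\}$.

Every skeleton extends to a model. First apply Lemma 4.2 at each node with $S=T$; its hypotheses hold by (2) and (3). This adds finitely many childless nodes, all labelled in some $T_k$. At a new node labelled in $T_j$, apply Lemma 4.2 to the empty family with $S=T_{j-1}$, and repeat. The process ends because $T_0=\emptyset$. Every added node has a parent.

It remains to find a skeleton in which $x_0$ is a label. If $x_0\in N$, an $N$-cycle will do. So assume $x_0\in T$.

Write $x\to x'$ if $P_x(B(x'))\ne0$. A *chain* $z_0\to\dots\to z_m$ defines a diagram in which each node is the parent of the next. For the child labelled $z_{i+1}$ we use the set $B(z_{i+1})$ and any unit vector in the range of $P_{z_i}(B(z_{i+1}))$. A closed chain of positive length similarly defines a cyclic diagram.

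**Step 4: some chain ending at $x_0$ starts outside $K\cap T$.** We allow length zero here. Take a shortest such chain $z_0\to\dots\to z_m=x_0$, so that $z_1,\dots,z_m\in K\cap T$.

If $z_0\in T\setminus K$, the chain is a skeleton. Otherwise $z_0\in N$ and $m\ge1$. In that case attach the chain, at its first node, to an $N$-cycle through $z_0$. The two children of that node form a family, because $\{\theta(z_0)\}$ is disjoint from $B(z_1)\subset T^\varepsilon$. The result is a skeleton.

**Step 5: every chain ending at $x_0$ lies in $K\cap T$.** The set $K\cap T$ is compact, since $N$ is open. For $S\subset X$ put
$$\operatorname{Pre}(S)=\{x:\ x\to x'\text{ for some }x'\in S\}=\{n_{S^\varepsilon}\ne0\}.$$
By (F1), this set is open, and it is nonempty if $S$ meets $K$. Moreover $\operatorname{Pre}(\overline S)=\operatorname{Pre}(S)$. Hence the set $\operatorname{Anc}(x)=\bigcup_{k\ge1}\operatorname{Pre}^k(\{x\})$ satisfies
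$$\operatorname{Pre}\big(\overline{\operatorname{Anc}(x)}\big)\subset\operatorname{Anc}(x).\tag{4}$$

By Zorn's lemma there is a minimal nonempty compact set $C\subset\overline{\operatorname{Anc}(x_0)}$ with $\operatorname{Pre}(C)\subset C$. Note that $C\subset K\cap T$. Put $V=\operatorname{Pre}(C)$. By (4), $\emptyset\ne V\subset\operatorname{Anc}(x_0)$.

For $c\in C$ we have $\emptyset\ne\operatorname{Anc}(c)\subset V\subset C$. Minimality and (4) give $\overline{\operatorname{Anc}(c)}=C$, and then (4) gives $\operatorname{Anc}(c)=V$. Thus $\overline V=C$. Moreover, from every point of $V$ there are chains of positive length to $x_0$ and to every point of $V$. All these chains lie in $K\cap T$, since they can be continued to $x_0$.

Put $U=V^\varepsilon=C^\varepsilon$, so that $\{n_U\ne0\}=V$. There are two cases.

*Case (i): $n_U(z)\ge2$ for some $z\in V$.* Partition $U$ into countably many Borel pieces contained in $\varepsilon$-balls centred in $V$. The ranks of $P_z$ on these pieces sum to at least two. So there is a family at $z$ with two members, whose labels $z',z''$ lie in $V$.

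Continue from the first member along a chain back to the original node $z$, forming a cycle. Continue from the second along a chain to $x_0$, using new nodes. Every node has a parent and is labelled in $T$, so this is a skeleton.

*Case (ii): $n_U=1_V$.* The open set $U'=U\cap X_{\rm rg}$ contains $C$, and $n_{U'}\le1_V\le1_C$. So $U'$ is a repeller, and its tightness gives $U'=V$ and $n_V=1_V=n_U$. Consequently
$$U\cap X_{\rm rg}=V,\qquad P_x(U\setminus V)=0\quad\text{for all }x.\tag{5}$$

If $x_0\in V$, a closed chain through $x_0$ is a skeleton. Otherwise take a shortest chain $z_0\to z_1\to\dots\to x_0$ starting in $V$. Then $z_1\in K\setminus V$, so $z_1\notin U$ by (5). This means that $B(z_1)\cap V=\emptyset$.

Take also a closed chain $z_0\to z'\to\dots\to z_0$ of positive length. Since $z'\in C$, we have $B(z')\subset U$. By (5),
$$P_{z_0}(B(z')\cap V)=P_{z_0}(B(z'))\ne0 .$$
We can therefore join the cycle and the chain at $z_0$, using the disjoint sets $B(z')\cap V$ and $B(z_1)$ for its two children. The result is a skeleton. ∎

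## 5. Proof of Theorem 2.2

### Approximate representations

Given a model $Y$, put $\mathcal H=\bigoplus_{z\in Y}H_{x_z}$. For an adjointable operator $R$ on $H$, write $\widehat R=\bigoplus_zR_{x_z}$. Define $\pi_Y(f)\delta_y=f(x_y)\delta_y$ on $\ell^2(Y)$. Define operators $\Lambda(\xi),W:\ell^2(Y)\to\mathcal H$ as follows:

- $\Lambda(\xi)\delta_z=\xi(x_z)$, placed in the summand $z$;
- $W\delta_y=e_y$, placed in the summand $p(y)$, and $W\delta_y=0$ if $y$ has no parent.

Then $W$ is a partial isometry, $\|\Lambda(\xi)\|\le\|\xi\|$, and
$$\Lambda(\xi)^*\Lambda(\eta)=\pi_Y(\langle\xi,\eta\rangle),\qquad\Lambda(\xi)\Lambda(\eta)^*=\widehat{\Theta_{\xi,\eta}},\qquad\Lambda(R\xi)=\widehat R\Lambda(\xi).\tag{6}$$
For $\xi\in\Xi$ and $f\in C_0(X)$ we also have
$$\|(1-WW^*)\Lambda(\xi)\|<\varepsilon,\tag{7}$$
$$\|(1-W^*W)\pi_Y(f)\|\le\|f|_{X\setminus K}\|_\infty,\tag{8}$$
$$\|\widehat{\phi(f)}W-W\pi_Y(f)\|\le2\sup\{|f(x)-f(x')|:\rho(x,x')\le2\varepsilon\}.\tag{9}$$

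Inequality (7) is fullness. Inequality (8) holds because nodes labelled in $K$ have parents.

For (9), group the nodes that have a parent according to the pair $(z,Q)=(p(y),Q_y)$. The operator in (9) maps the span of such a group into $P_{x_z}(Q)H_{x_z}$, in the summand $z$. These subspaces are mutually orthogonal, so it suffices to estimate on one group. Choose $q\in Q$. On that group, both $\widehat{\phi(f)}W$ and $W\pi_Y(f)$ differ from $f(q)W$ by at most the supremum in (9).

Finally put $t_Y(\xi)=W^*\Lambda(\xi)$. Its $(y,z)$ matrix entry vanishes unless $p(y)=z$.

### Passing to the limit

Choose $\varepsilon_k\to0$ and increasing finite sets $\Xi_k$ with dense union in $H$. Choose compact sets $K_k\subset X_{\rm rg}$ that eventually contain any given compact subset of $X_{\rm rg}$. By Proposition 4.1, there are models $Y_k$ for these data whose labels include the first $k$ terms of a fixed dense sequence in $X$.

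The algebra
$$M=\prod_k\mathcal B(\ell^2(Y_k))\Big/\bigoplus_k\mathcal B(\ell^2(Y_k))$$
is stably finite. Let $\pi$ and $t$ be the maps into $M$ induced by $(\pi_{Y_k})$ and $(t_{Y_k})$. The choice of labels makes $\pi$ injective.

By (6), (7) and density, $t(\xi)^*t(\eta)=\pi(\langle\xi,\eta\rangle)$. Functions in $C_0(X)$ are uniformly continuous, so (6) and the adjoint of (9) give $\pi(f)t(\xi)=t(\phi(f)\xi)$.

By (6), $\psi_t(R)=[(W_k^*\widehat RW_k)_k]$ for all $R\in\mathcal K(H)$. For $f\in C_0(X_{\rm rg})$, (9) and (8) then give
$$\psi_t(\phi(f))=[(W_k^*W_k\pi_{Y_k}(f))_k]=\pi(f).$$
So $(\pi,t)$ is a covariant representation.

### An AF coefficient algebra

Let $\mathcal D\subset M$ be the image of the bounded sequences of diagonal matrices. It is commutative and generated by its projections. Each node has at most one parent, so $t_Y(\xi)^*a\,t_Y(\eta)$ is diagonal whenever $a$ is diagonal. Hence
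$$t(H)^*\,\mathcal D\,t(H)\subset\mathcal D .$$

Every separable subset of $\mathcal D$ lies in a C\*-subalgebra generated by countably many projections of $\mathcal D$. We can therefore choose such unital subalgebras $D_1\subset D_2\subset\cdots$ with $\pi(C_0(X))\subset D_1$ and $t(H)^*D_jt(H)\subset D_{j+1}$. The closure $D$ of their union is a separable commutative AF-algebra, and $t(H)^*Dt(H)\subset D$.

Regard $M$ as the constant functions in $C(\mathbb T,M)$, and let $\mathbf z$ be the coordinate function of $\mathbb T$. Put
$$Z=\overline{\operatorname{span}}\ \mathbf z\,D\,t(H)\,D,\qquad\mathcal A=C^*(D,Z)\subset C(\mathbb T,M).$$
The algebra $\mathcal A$ is separable, unital and stably finite. Rotation of $\mathbb T$ gives a circle action on it. By (GU), the pair $(\pi,\mathbf zt)$ embeds $\mathcal O_H$ in $\mathcal A$. It remains to show that $\mathcal A$ is AF-embeddable.

Let $\mathcal A_0$ be the fixed point algebra and $\mathcal A_1$ the first spectral subspace. We show that $\mathcal A_0$ is AF by the usual analysis of the core (compare [K2], [S3]).

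Let $Z^k$ be the closed span of $k$-fold products from $Z$, with $Z^0=D$, and put $I_k=\overline{\operatorname{span}}\,Z^k(Z^k)^*$. Since $Z$ is a $D$-bimodule and $Z^*Z\subset D$, the spaces $Z^k(Z^l)^*$ span a dense subspace of $\mathcal A$. Averaging over $\mathbb T$ gives
$$\mathcal A_0=\overline{\textstyle\bigcup_k(I_0+\dots+I_k)}.$$
Each $I_k$ is Morita equivalent, via $Z^k$, to an ideal of $D$, so it is AF. Moreover $I_k$ is an ideal in the C\*-algebra $I_0+\dots+I_k$, and the quotient is a quotient of $I_0+\dots+I_{k-1}$. By induction all these sums are AF, and hence so is $\mathcal A_0$.

Now $\mathcal A_1$ is a separable correspondence over $\mathcal A_0$. Left multiplication maps the ideal $I=\overline{\operatorname{span}}\,\mathcal A_1\mathcal A_1^*$ isomorphically onto $\mathcal K(\mathcal A_1)$, sending $ab^*$ to $\Theta_{a,b}$. So $I\subset J_{\mathcal A_1}$. Equality holds because the left action is injective on $J_{\mathcal A_1}$.

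The inclusions of $\mathcal A_0$ and $\mathcal A_1$ in $\mathcal A$ therefore form a covariant representation, and they generate $\mathcal A$. By (GU), $\mathcal A\cong\mathcal O_{\mathcal A_1}$. By (BS), $\mathcal A$ is AF-embeddable.

This proves Theorem 2.2, and with it Theorem A. ∎

## 6. Quasi-free crossed products

Let $G$ be second countable, let $E$ be a quiver with correspondence $H$, and let $\omega:E^1\to\Gamma$ be continuous. Then $G$ acts trivially on $C_0(E^0)$ and acts on $H$ by $(u_g\xi)(e)=\langle g,\omega(e)\rangle\xi(e)$.

The correspondence $H\rtimes G$ is $H\otimes C^*(G)$, with $g\in G$ acting on the left by $u_g\otimes g$. The Fourier transform identifies it with the correspondence of the quiver $E\times_\omega\Gamma$, which has vertices $E^0\times\Gamma$, edges $E^1\times\Gamma$, measures $\lambda_x\times\delta_\gamma$, and
$$d(e,\gamma)=(d(e),\gamma),\qquad r(e,\gamma)=(r(e),\gamma+\omega(e)).$$
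By (HN),
$$C^*(E)\rtimes G\cong C^*(E\times_\omega\Gamma).\tag{10}$$
So Theorem A applies to all these crossed products.

We use two standard facts about a locally compact abelian group $\Gamma$. First, every finite subset lies in an open subgroup $\Gamma_1\cong\mathbb R^a\times\mathbb Z^b\times C$ with $C$ compact. Second, every continuous homomorphism $\Gamma_1\to\mathbb R$ extends continuously to $\Gamma$, because $\mathbb R$ is divisible and $\Gamma_1$ is open.

For $\Omega\subset\Gamma$, an *$\Omega$-trap* is a nonempty open set $U\subset\Gamma$ with compact closure such that $\overline U\subset U-\Omega$. Since $U$ is open, this condition depends only on $\overline\Omega$.

**Lemma 6.1.** *An $\Omega$-trap exists if and only if $\Omega$ has a balanced subset.*

*Proof.* Suppose that an $\Omega$-trap exists. By compactness, some finite $F\subset\Omega$ admits an $F$-trap. Choose such an $F$ minimal, and let $U$ be an $F$-trap. We show that $F$ is balanced.

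Let $\ell:\Gamma\to\mathbb R$ be a continuous homomorphism with $\ell\ge0$ on $F$, and let $m=\max_{\overline U}\ell$. Suppose $\gamma\in\overline U$ has $\ell(\gamma)=m$, and choose $\omega\in F$ with $\gamma+\omega\in U$. Then $\ell(\omega)=0$, and $\ell$ has a local maximum at $\gamma+\omega$. A homomorphism with a local maximum vanishes near $0$.

So $\ell^{-1}(m)$ is open and closed, and $U\cap\ell^{-1}(m)$ is an $(F\cap\ker\ell)$-trap. By minimality, $F\subset\ker\ell$. Thus $F$ is balanced.

Conversely, let $F\subset\Omega$ be balanced. Choose $\Gamma_1\supset F$ as above, and let $q:\Gamma_1\to\mathbb R^{a+b}$ be the natural proper homomorphism. Put $V=\mathbb R^a+\operatorname{span}q(F)$.

For $0\ne v\in V$, the homomorphism $\langle v,q(\cdot)\rangle$ cannot vanish both on $F$ and near $0$. It extends to $\Gamma$, so it must be negative somewhere on $F$. By compactness of the unit sphere of $V$, there is $c>0$ with
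$$\min_{\omega\in F}\langle v,q(\omega)\rangle\le-c|v|\qquad(v\in V).$$

Let $m=\max_F|q|$ and choose $R>\max(m,m^2/(2c))$. The subgroup $q^{-1}(V)$ is open, because it contains $\mathbb R^a\times C$. So
$$U=\{\gamma\in q^{-1}(V):|q(\gamma)|<R\}$$
is nonempty, open and relatively compact. For $\gamma\in\overline U$ put $s=|q(\gamma)|\in[0,R]$. Some $\omega\in F$ satisfies
$$|q(\gamma+\omega)|^2\le s^2-2cs+m^2<R^2 .$$
The last inequality holds at $s=0$ and $s=R$, and hence on $[0,R]$ by convexity. Thus $U$ is an $\Omega$-trap. ∎

### Proof of Theorem B

**Second countable groups.** By the spectral theorem, $u$ acts on a countable direct sum $\bigoplus_jL^2(\Gamma,\mu_j)$ by multiplication by characters, for some finite measures $\mu_j$. Let $E$ be the quiver with one vertex and edge space $\Sigma=\bigsqcup_j\operatorname{supp}\mu_j$, carrying these measures. Let $\omega:\Sigma\to\Gamma$ be the natural map.

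Then $C^*(E)=\mathcal O_n$, the action in (10) is the given one, and $\overline{\omega(\Sigma)}=\overline\Omega$. In $E\times_\omega\Gamma$ we have
$$n_U(\gamma)=\#\{e\in\Sigma:\gamma+\omega(e)\in U\}.$$
So the nonempty traps are exactly the $\Omega$-traps.

Suppose that $U$ is a repeller or a tight trap. Then $n_U\le1_L$ for some compact $L\subset U$. Choose distinct $e,e'\in\Sigma$. Integrating $1_{U-\omega(e)}+1_{U-\omega(e')}\le1_L$ against Haar measure gives
$$2|U|\le|L|\le|U|,\qquad|L|<\infty .$$
Hence $U=\emptyset$. Condition (5) of Theorem A therefore holds if and only if there is no $\Omega$-trap. Now apply Lemma 6.1.

**Arbitrary groups, $n<\infty$.** Diagonalize $u$, with weights $\omega_1,\dots,\omega_n$, and write $A(\Gamma,\omega)$ for the crossed product. By (HN), it is the Cuntz–Pimsner algebra over $C_0(\Gamma)$ determined by Cuntz isometries $S_i$ and the relations $fS_i=S_if(\cdot+\omega_i)$.

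Choose an open subgroup $\Gamma_1=\Gamma'\times C$ containing all the $\omega_i$, with $\Gamma'=\mathbb R^a\times\mathbb Z^b$ and $C$ compact. Write $\omega_i=(\omega_i',c_i)$. Decomposing $\Gamma$ into cosets shows that $A(\Gamma,\omega)$ is a direct sum of copies of $A(\Gamma_1,\omega)$. A set of weights is balanced in $\Gamma$ exactly when its image is balanced in $\Gamma'$.

We claim that some unital, possibly nonseparable, AF-algebra $\mathcal Q$ contains $C(C)$ unitally, together with unitaries $v_i$ satisfying $v_i^*hv_i=h(\cdot+c_i)$ for $h\in C(C)$.

Suppose first that $C$ is metrizable. By [S4, Theorem C], the crossed product of a compact metric space by a countable amenable group is AF-embeddable whenever there is an invariant probability measure of full support. Apply this to $C(C)\rtimes\mathbb Z^n$ with Haar measure, and cut down by the image of the unit.

In general, $\widehat C$ embeds in a divisible group, which is a direct sum of countable groups. So $C$ is a quotient of a product of compact metrizable abelian groups. Lift the $c_i$ to this product, and take the tensor product of the algebras obtained for its factors. This proves the claim.

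By (GU), there are embeddings
$$A(\Gamma',\omega')\hookrightarrow A(\Gamma_1,\omega)\hookrightarrow A(\Gamma',\omega')\otimes\mathcal Q .$$
The first sends $S_if$ to $S_i(f\otimes1)$. The second sends $S_i(f\otimes h)$ to $S_if\otimes v_ih$.

Now apply the second countable case to $\Gamma'$. If there is a balanced set of weights, the first embedding shows that $A(\Gamma,\omega)$ is not finite. If there is none, the second shows that it is AF-embeddable. ∎

### Proof of Corollary C

Apply Theorem A to $E\times_\omega\mathbb R$. For $U\subset E^0\times\mathbb R$, write $U_v\subset\mathbb R$ for the fibre over $v$, and put $|U|=\sum_v|U_v|$. The space $E^0\times\mathbb R$ has no nonempty compact open subset, so every tight trap is empty.

Let $U$ be a repeller, with $n_U\le1_L$ and $L\subset U$ compact. By (F1), every $v$ with $U_v\ne\emptyset$ receives an edge. Hence
$$|U|\le\sum_{e\in E^1}|U_{r(e)}|=\int n_U\le|L|<\infty .$$
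The open set $U\setminus L$ is therefore null, so $U=L$ and thus $U=\emptyset$. Consequently the crossed product is AF-embeddable exactly when there is no nonempty trap.

Suppose that $U$ is a nonempty trap. The set $F=\{v:U_v\ne\emptyset\}$ is finite. For $v\in F$, the trap condition at $(v,\sup U_v)$ gives an edge $e$ from $v$ to some $v'\in F$ with
$$\sup U_v+\omega(e)<\sup U_{v'} .$$
Choose a strongly connected component of the graph induced on $F$ from which no edge leads to the rest of $F$. Following the chosen edges inside it produces a closed path of negative weight. Using infima produces one of positive weight in the same component. Repeating these paths sufficiently often, and adding connecting paths, gives closed paths of both signs at one vertex.

Conversely, suppose that $v$ is the base of a closed path $e_1,\dots,e_m$, listed in the order traversed, of weight $a>0$. Suppose it is also the base of a closed path of weight $-b<0$. Choose $R>a+b$ and $\delta>0$. Let $U$ be the union of $\{v\}\times(-R,R)$, the sets
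$$\{r(e_k)\}\times\big((-R-k\delta,\,k\delta)+\omega(e_1)+\dots+\omega(e_k)\big)\qquad(1\le k<m),$$
and the analogous sets for the second path, formed from the intervals $(-k\delta,R+k\delta)$.

Starting from $\{v\}\times[-R,0]$, each edge of the first path carries the closure of one of these sets into the next. For small $\delta$, the last edge lands in $\{v\}\times(-R,R)$. The second path does the same starting from $\{v\}\times[0,R]$. So $U$ is a nonempty trap. ∎
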